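\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{col}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{mydef}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Mat}{Mat}

\title[Long optimal $(r,\delta)$-LRCs with large distance]{Optimal $(r,\delta)$-LRCs with large distance: from quadratic to exponential length}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Put $N=r+\delta-1$. The known $q$-ary optimal $(r,\delta)$-locally recoverable codes (LRCs) with $r\geq2$ and distance at least $2N$ have $O(q)$ recovery sets and length $O(q^2)$. We show that far longer codes exist. For each fixed $s\geq 2$, for $r>s$ and for large square $q$, the greatest length of an optimal code of distance $sN$ is $q^{\Theta(\min\{r,\delta\})}$, with constants depending only on $s$. When $N=q$ and $r/N$ is fixed, it is $q^{\Theta(q)}$. Arbitrarily large exponents also occur for each fixed residue $a\geq1$ of the dimension modulo $r$. Finally, over every large field, we obtain optimal LRCs of length $q^{2-\epsilon}$ whose rate and relative distance are bounded away from zero.
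\end{abstract}

\maketitle

\section*{Introduction}

In a locally recoverable code (LRC), a lost symbol can be rebuilt from a few other symbols \cite{GHSY}. Codes with locality $(r,\delta)$ \cite{PKLK} tolerate several losses at once: each coordinate lies in a recovery set of at most $N:=r+\delta-1$ coordinates, inside which any $\delta-1$ erasures can be repaired. These codes satisfy a Singleton-like bound, and those attaining it are called optimal. Tamo and Barg \cite{TB} constructed optimal codes of length about $q$ over $\F_q$. Guruswami, Xing and Yuan \cite{GXY} then asked how long an optimal code can be.

For small distances, the length can be much larger than $q$. It can be unbounded when $d\leq2\delta$, and super-linear lengths are known for $d\leq r+\delta$ \cite{GXY,CMST,KWG}. In the latter range a code has no guarantee of surviving the loss of two whole recovery sets.

For large distances, most long constructions have parameters
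\begin{equation}\tag{$*$}\label{family}
[\,gN,\ (g-s)r+1,\ sN\,]_q ,
\end{equation}
where $g$ is the number of recovery sets. Luo, Ezerman and Ling \cite{LEL}, using matrix-product codes, and Galindo, Hernando and Mart\'in-Cruz \cite[Proposition 3.3]{GHM}, using monomial-Cartesian codes, obtain \eqref{family} for $g,N\leq q$ and $\delta\geq s(r-1)$. The subfield-subcodes in \cite{GHM} raise $N$ to $q+1$ or $q+2$ in several cases. Recently, Ma, Qi and Wang \cite{MQW} obtained \eqref{family} for larger $s$ from Kummer curves, with length at most $(q-1)^2/(r-1)$. As far as we know, every earlier construction with $r\geq2$ and $d\geq 2N$ has $O(q)$ recovery sets. Its length is then $O(q)$ for fixed locality and $O(q^2)$ in general. In contrast, the exponents in the upper bounds of \cite{CMST} grow with $r$ and $\delta$.

There is a reason for this barrier. In a code with parameters \eqref{family}, every choice of $s$ recovery sets supports a codeword, and this word must be nonzero at all $sN$ of their coordinates. The constructions above achieve this by making the word constant on each recovery set. Such words span an MDS code of length $g$ and distance $s$, which forces $g\leq q+s-2$ when $s\geq3$. A union bound over random codes does worse, since it stops near $g=q^{1/(s-1)}$.

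The purpose of this paper is to remove the barrier. Write $n_q(r,\delta,d)$ for the greatest length of an optimal $(r,\delta)$-LRC over $\F_q$ with distance $d$. We prove that, for fixed $r>s\geq2$ and $\delta\geq2$, and for $q$ running over the squares,
\[
\frac{\min\{r,\delta\}}{4s+2}-o(1)\ \leq\ \log_q n_q(r,\delta,sN)\ \leq\ 2\min\{r,\delta\}+o(1).
\]
So the upper bounds have the correct order of growth in the exponent.

The construction rests on the fact that a right inverse of a square matrix is also a left inverse. We index the recovery sets by a large extension of a \emph{subfield} of $\F_q$. We arrange that the word supported on $s$ recovery sets consists of the rows of an inverse Vandermonde matrix. Each row depends on all $s$ indices, but its product with its own Vandermonde column is always $1$. This one constant coordinate, together with the fact that the other coordinates lie in the subfield, is enough to avoid all zeros. Words meeting more than $s$ recovery sets are controlled by random inner encoders, in the manner of Thommesen \cite{Th}.

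Our main results are Theorems \ref{thmfixed}, \ref{thmexp}, \ref{thmgood} and \ref{thmres}. Theorem \ref{thmfixed} gives the lower bound above, and it gives super-linear length for every $\delta>s$ once $r$ is large. Theorem \ref{thmexp} treats recovery sets of size $q$, as in \cite{GHM,MQW}, and shows that the greatest length is $q^{\Theta(q)}$ when $r/q$ is fixed. Theorem \ref{thmgood} gives asymptotically good optimal LRCs of almost quadratic length. Theorem \ref{thmres} deals with dimensions other than those in \eqref{family}. Remark \ref{limits} says what remains open.

Section \ref{lrc} recalls LRCs and proves the upper bounds. Section \ref{conc} introduces the concatenated codes we use, and Section \ref{opt} gives two criteria for their optimality. The constructions and the main theorems are in Section \ref{long}.

\section{Locally recoverable codes}\label{lrc}

All codes are linear. Throughout, $r,\delta,s\geq2$ are integers and $N=r+\delta-1$. For a set $R$ of coordinates of a code $C$, we denote by $C[R]$ the projection of $C$ on $R$, and we call $\dim C[R]$ the \emph{rank} of $R$.

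\begin{mydef}
A code $C$ is an \emph{$(r,\delta)$-LRC} if each coordinate belongs to a \emph{recovery set}, that is, a set $R$ with $\#R\leq N$ such that every nonzero word of $C[R]$ has weight at least $\delta$.
\end{mydef}

\begin{prop}[\cite{PKLK}]\label{singleton}
Every $[n,k,d]_q$ code which is an $(r,\delta)$-LRC satisfies
\[
d\leq n-k+1-\left(\lceil k/r\rceil-1\right)(\delta-1).
\]
\end{prop}

The code is \emph{optimal} when equality holds. The next two results bound the length of optimal codes. The lemma and the first bound follow the method of \cite{GXY,CMST}. We include proofs because we make no assumption on $n$ or on the recovery sets. The second bound uses a rank argument of the kind found in \cite{BM}.

\begin{lemma}\label{structure}
Let $C$ be an $[n,k,d]_q$ $(r,\delta)$-LRC and set $\kappa=rn/N-k$. There are an integer $g\geq0$ with $n\leq gN+2N^3\kappa$, MDS codes $U_1,\dots,U_g$ with parameters $[N,r,\delta]_q$, and a linear map $U_1\oplus\dots\oplus U_g\to V$ with $\dim V\leq\kappa$ whose kernel has no nonzero word of weight less than $d$.
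\end{lemma}

\begin{proof}
Cover the coordinates by successive recovery sets, each containing a new coordinate. Any $\delta-1$ coordinates of a recovery set are determined by the rest of that set. Hence a set with $\nu$ new coordinates raises the rank by at most $\max\{0,\nu-\delta+1\}\leq r\nu/N$, and this inequality is strict when $\nu<N$. The same argument shows that any union $S$ of recovery sets has rank at most $r\#S/N$.

Call a set of the cover \emph{full} if it raises the rank by $r$. Full sets have $\nu=N$, so they are pairwise disjoint, and $C$ projects on each of them to an $[N,r,\delta]_q$ code. Any other set raises the rank by at most $(r\nu-1)/N$, so there are at most $N\kappa$ other sets. They meet at most $N^2\kappa$ full sets.

Let $R_1,\dots,R_g$ be the remaining full sets and put $U_i=C[R_i]$. The complement $S$ of $\bigcup R_i$ is a union of at most $2N^2\kappa$ recovery sets. The words of $C$ vanishing on $S$ form a subspace of $\bigoplus U_i$ of dimension at least $k-r\#S/N=gr-\kappa$. Take $V$ to be the quotient by this subspace.
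\end{proof}

\begin{prop}\label{upper}
Let $C$ be an optimal $[n,k,d]_q$ $(r,\delta)$-LRC.
\begin{enumerate}
\item If $d=sN$, then $n\leq 2Nq^{\min\{r,2\delta\}}+3sN^4$.
\item If $q$ is even, $r\mid k$ and $d=sN-r+1$, then $n\leq Nq^{\log_2r}+3sN^4$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $k\equiv a\pmod r$ with $1\leq a\leq r$. Optimality gives $\kappa=r(d+a-1)/N-a$. Thus $\kappa\leq sr-1$ in (1) and $\kappa=(s-1)r$ in (2). By Lemma \ref{structure}, it suffices to prove $g\leq s+2q^{\min\{r,2\delta\}}$ and $g\leq s+q^{\log_2r}$, respectively. Assume $g\geq s+2$, and let $W$ be the quotient of $V$ by the image of $U_1\oplus\dots\oplus U_{s-2}$.

(1) Here $\dim W\leq2r-1$. For each $i>s-2$, take the words of $U_i$ vanishing at a fixed coordinate. Their images in $W$ are subspaces of dimension $r-1$. Any two of these meet trivially, since otherwise the kernel would contain a nonzero word of weight at most $sN-2$. So $g-s+2\leq(q^{2r-1}-1)/(q^{r-1}-1)\leq2q^r$.

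If $r>2\delta$, factor out of $V$ the images of $U_1,\dots,U_{s-1}$ and of the words of $U_s$ supported on $N-1-2\delta$ fixed coordinates. The latter words form a space of dimension $r-2\delta-1$, so the quotient has dimension at most $2\delta$. Choose a word of weight $\delta$ in each $U_i$, $i>s$. Their images are pairwise linearly independent, so $g-s\leq q^{2\delta}$.

(2) Here $\dim W\leq r$, and each $U_i$ with $i>s-2$ maps isomorphically onto $W$. Let $u_i\in W$ come from a word of weight $\delta$ in $U_i$. Let $\ell_i$ be the functional on $W$ given by a coordinate of $U_i$ at which that word vanishes. Then $\ell_i(u_i)=0$. For $j\neq i$ we have $\ell_j(u_i)\neq0$, since otherwise the kernel would contain a nonzero word of weight at most $(s-2)N+\delta+N-1=d-1$.

The matrix $(\ell_j(u_i)^{q-1})$ thus has zeros on the diagonal and ones elsewhere, so its rank is at least $g-s+1$. If $q=2^\nu$, it is the entrywise product of the $\nu$ matrices $(\ell_j(u_i)^{2^t})$, $0\leq t<\nu$, each of rank at most $r$. Hence $g-s+1\leq r^\nu=q^{\log_2 r}$.
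\end{proof}

\section{Concatenated codes}\label{conc}

Let $F$ be a finite field and $X$ a finite set with $\#X\geq s$. A word $c\in(F^r)^X$ consists of \emph{blocks} $c_x=(c_{x,1},\dots,c_{x,r})$, and its \emph{support} is $\{x\mid c_x\neq0\}$. For a subspace $D\subseteq(F^r)^X$ and $T\subseteq X$, let $D_T$ be the space of words of $D$ with support contained in $T$. An \emph{$s$-set} is a subset of $X$ with $s$ elements. For an element $x$ of any field, $v(x)$ denotes the column vector $(1,x,\dots,x^{s-1})^{\mathsf T}$.

\begin{mydef}
Let $1\leq a\leq r$. We call $D$ an \emph{outer code of type $(r,s,a)$} if $D_T=0$ for $\#T<s$ and $\dim D_T=(\#T-s)r+a$ for $\#T\geq s$.
\end{mydef}

These are the dually quasi-MDS codes of \cite{MR}. The property is preserved by extension of scalars and by a change of basis in each block.

\begin{lemma}\label{outer}
Let $M_x\colon F^{r'}\to V$, $x\in X$, be linear maps and let $Z\subseteq V$ be a subspace of dimension $a\geq1$. Assume that, for each $s$-set $T$, the map
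\[
(F^{r'})^T\to V,\qquad c\mapsto\sum_{x\in T}M_x(c_x),
\]
is bijective, and that the preimage of each nonzero element of $Z$ has support $T$. Then:
\begin{enumerate}
\item $D=\{c\mid\sum_{x\in X} M_x(c_x)\in Z\}$ is an outer code of type $(r',s,a)$.
\item If $\#X\leq(\#F)^{r-r'}$, there is an outer code of type $(r,s,a)$ whose words supported on $s$-sets are those of $D$, with $r-r'$ zeros appended to each block.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $\dim V=sr'$. For $\#T\geq s$ the sum map is onto, so $\dim D_T=r'\#T-sr'+a$. If a word of $D$ has fewer than $s$ nonzero blocks, enlarge its support to an $s$-set. The hypotheses show first that its image in $Z$ is zero, and then that the word is zero.

(2) Choose an injection $x\mapsto x'$ of $X$ into the extension $K'$ of $F$ of degree $r-r'$. Apply (1) to the maps $(c,c')\mapsto(M_x(c),v(x')c')$ from $F^{r'}\oplus K'$ to $V\oplus K'^s$, and to the subspace $Z\oplus0$.
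\end{proof}

Now let $D$ be an outer code of type $(r,s,a)$ over $\F_q$, and fix distinct elements $\alpha_1,\dots,\alpha_N\in\F_q$. Denote by $\cP_b$ the space of polynomials in $\F_q[Y]$ of degree less than $b$, and by $\eps_1,\dots,\eps_r$ the standard basis of $\F_q^r$. A family of \emph{encoders} is a family $E=(E_x)_{x\in X}$ of linear maps $E_x\colon\F_q^r\to\cP_r$. For $X'\subseteq X$, the corresponding \emph{concatenated code} is
\[
C(D,E,X'):=\left\{\big(E_x(c_x)(\alpha_j)\big)_{x\in X',\,1\leq j\leq N}\ \middle|\ c\in D_{X'}\right\}.
\]
We call $E_x(c_x)(\alpha_j)$ the \emph{value} of $c$ at the \emph{position} $(x,j)$.

\begin{prop}\label{param}
Let $g=\#X'\geq s$ and assume that $E_x$ is invertible for all $x\in X'$. Then $C(D,E,X')$ is an $(r,\delta)$-LRC of length $gN$ and dimension $(g-s)r+a$. If all its nonzero words have weight at least $sN-a+1$, then it is optimal and its distance is $sN-a+1$.
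\end{prop}

\begin{proof}
The $N$ values of a block form a word of an $[N,r,\delta]_q$ Reed--Solomon code, and they determine the block. This gives the locality and the dimension $k$. Since $\lceil k/r\rceil-1=g-s$, the bound of Proposition \ref{singleton} equals $sN-a+1$.
\end{proof}

\section{Optimal concatenated codes}\label{opt}

In this section we reduce optimality to a condition on the words supported on $s$-sets. We keep the above notation.

\begin{mydef}
The family $E$ is \emph{adapted} to $D$ if, for every $s$-set $T$, each nonzero $c\in D_T$ has at most $a-1$ zero values at the positions $(x,j)$ with $x\in T$.
\end{mydef}

\begin{prop}\label{easy}
Assume that $\delta\geq s(r-1)$ and that $E$ is an adapted family of invertible encoders. Then $C(D,E,X')$ is optimal whenever $\#X'\geq s$.
\end{prop}

\begin{proof}
A word with exactly $s$ nonzero blocks has weight at least $sN-a+1$. A word with more has weight at least $(s+1)\delta\geq sN$.
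\end{proof}

The hypothesis $\delta\geq s(r-1)$ keeps the rate low. To remove it, we choose the encoders at random from a set in which every choice is adapted.

Let $H\subseteq\F_q$ be a vector space over a subfield that contains $\alpha_1,\dots,\alpha_N$, and let $1\leq b\leq r$. Denote by $\cA(H,b)$ the set of $\F_q$-linear maps $A\colon\F_q^r\to\cP_r$ such that $A(\eps_i)=0$ for $i\leq b$ and $A(\eps_i)$ has all its coefficients in $H$ for $i>b$.

\begin{prop}\label{random}
Let $(\Lambda_x)$ be encoders such that $\Lambda_x(\eps_1),\dots,\Lambda_x(\eps_b)$ is a basis of $\cP_b$ for each $x$. Assume that $(\Lambda_x+A_x)$ is adapted to $D$ for all choices of $A_x\in\cA(H,b)$. Assume also that $\eta:=\#H\geq5$, that $s\leq g\leq\#X/2$, and that
\begin{equation}\label{cond}
(2g)^s(9s)^{N+a}\leq\eta^{\delta-(s+1)(b-1)},\qquad 2g\,(9s)^N\leq\eta^{\delta-b}.
\end{equation}
Then there is an optimal $(r,\delta)$-LRC with parameters $[gN,(g-s)r+a,sN-a+1]_q$.
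\end{prop}

\begin{proof}
Restricting to a subset, we may assume $\#X=2g$. Choose the maps $A_x$ independently and uniformly, and set $E_x=\Lambda_x+A_x$.

\emph{Singular encoders.} For $i>b$, the coefficient vector of $E_x(\eps_i)$ is uniform on a translate of $H^r$. A subspace of dimension at most $i-1$ projects injectively on some $i-1$ coordinates, so it contains at most $\eta^{i-1}$ points of that translate. Hence $E_x$ is singular with probability at most $\sum_{i\leq r}\eta^{i-1-r}\leq1/(\eta-1)\leq1/4$. The expected number of singular encoders is at most $g/2$.

\emph{Bad sets.} Let $u\geq1$. Call a set $T$ of size $s+u$ \emph{bad} if $E_x$ is invertible for all $x\in T$ and some $c\in D$ with support exactly $T$ has at most $sN-a$ nonzero values. Put
\[
z=uN+a-(s+u)(b-1),\qquad f_u=z-(ur+a-1)=u(\delta-b)+1-s(b-1).
\]
The two exponents of $\eta$ in \eqref{cond} are $f_1$ and $f_{u+1}-f_u$. In particular, $f_u\geq1$.

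Call a block \emph{special} if it lies in $\langle\eps_1,\dots,\eps_b\rangle$. A word $c$ that makes $T$ bad has at least $uN+a$ zero values on $T$. At most $r-1$ of them lie in any block, and at most $b-1$ in a special block. So there is a set $S\subseteq T\times\{1,\dots,N\}$ of $z$ positions, at most $r-1$ in each block, for which the following event occurs:
\begin{quote}
$\mathcal E(T,S)$: some $c\in D_T$ has value zero on $S$, and $c_x$ is not special for any $(x,j)\in S$.
\end{quote}

Fix $T$ and such a set $S$. The value at $(x,j)$ is a linear functional on $D_T$, determined by the vector $(A_x(\eps_i)(\alpha_j))_{i>b}\in H^{r-b}$. By interpolation over the subfield containing the $\alpha_j$, these vectors are uniform and independent as $(x,j)$ runs over $S$. Reveal them one at a time. Let $L_t$ be the space of words of $D_T$ with value zero at the first $t$ positions.

Say that step $t$, with position $(x,j)$, \emph{fails} if $L_t=L_{t-1}$ although some $c\in L_{t-1}$ has a block $c_x$ that is not special. Given the earlier steps, fix such a word $c$, if there is one, and an index $i>b$ with $c_{x,i}\neq0$. The value of $c$ at $(x,j)$ is a nonconstant affine function of $A_x(\eps_i)(\alpha_j)$. Hence the step fails with conditional probability at most $1/\eta$.

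If $\mathcal E(T,S)$ occurs, then $L_z\neq0$, and every step either fails or lowers the dimension. Since $\dim L_0=ur+a$, at least $f_u$ steps fail. Therefore $\Pr\mathcal E(T,S)\leq 2^z\eta^{-f_u}$.

Since $z\leq uN+a$, the number of sets $S$ is at most
\[
\sum_{i\leq uN+a}\binom{(s+u)N}{i}\leq\left(\frac{3(s+u)N}{uN+a}\right)^{uN+a}\leq\big(3(s+1)\big)^{uN+a}.
\]
As $6(s+1)\leq9s$, the set $T$ is bad with probability at most $(9s)^{uN+a}\eta^{-f_u}$.

\emph{Deletion.} Put $B_u=(2g)^{s+u-1}(9s)^{uN+a}\eta^{-f_u}$. The inequalities \eqref{cond} say that $B_1\leq1$ and $B_{u+1}\leq B_u$. So the expected number of bad sets is at most
\[
2g\sum_{u\geq1}\frac{B_u}{(s+u)!}\leq2g\sum_{i\geq3}\frac1{i!}<\frac g2 .
\]
Thus, for some choice of the $A_x$, the singular encoders and the bad sets number at most $g$ in total. Delete the indices of the singular encoders and one index from each bad set. Let $X'$ consist of $g$ of the remaining indices.

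A nonzero word of $D_{X'}$ has as support either an $s$-set or a larger set that is not bad. In both cases it has at least $sN-a+1$ nonzero values, and Proposition \ref{param} applies.
\end{proof}

\section{Long optimal codes}\label{long}

It remains to find adapted encoders for outer codes with $\#X$ much larger than $q$. We shall use elements outside a subfield to keep certain expressions nonzero. This device is familiar from twisted Reed--Solomon codes \cite{BPR}. The new ingredient is the outer code that makes it applicable.

\subsection{Outer codes over subfields}

\begin{prop}\label{trace}
Let $q_0$ be a prime power and $e\geq1$, with $q_0^e\geq s$. Assume that $r=se$ or $r\geq(s+1)e$. There is an outer code $D$ of type $(r,s,1)$ over $\F_{q_0}$, with $\#X=q_0^e$, such that for every $s$-set $T$ the space $D_T$ is spanned by a word $c$ satisfying
\[
c_{x,1}=1\quad\text{and}\quad c_{x,i}=0\ \text{ for } i>se,\qquad\text{for all } x\in T.
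\]
\end{prop}

\begin{proof}
Let $X=K=\F_{q_0^e}$. Regard the row vectors in $K^s$ as an $\F_{q_0}$-space of dimension $se$, and define
\[
M_x\colon K^s\to\Mat_s(K),\quad M_x(c)=v(x)\,c,\qquad Z=\F_{q_0}I,
\]
where $I$ is the identity matrix. For an $s$-set $T$, let $P$ be the Vandermonde matrix with columns $v(x)$ and let $Q$ be the matrix with rows $c_x$, $x\in T$. Then $\sum_{x\in T}M_x(c_x)=PQ$, so the sum map is bijective. If $PQ=zI$, then $QP=zI$. Reading the diagonal, we get, for every $z\in K$,
\begin{equation}\label{key}
\sum_{x\in T}v(x)\,c_x=zI\quad\Longrightarrow\quad c_x\,v(x)=z\ \text{ for all } x\in T.
\end{equation}
In particular, Lemma \ref{outer} applies.

Choose an $\F_{q_0}$-linear map $\pi\colon K\to\F_{q_0}$ with $\pi(1)=1$. The functional $c\mapsto\pi(c\,v(x))$ is nonzero and depends only on $x$. Take it as the first coordinate of block $x$, and take $z=1$. If $r\geq(s+1)e$, append zeros by Lemma \ref{outer}(2).
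\end{proof}

When $\F_{q_0}\subseteq\F_q$, we keep the letter $D$ for the code obtained by extending scalars to $\F_q$.

\subsection{Optimal $(r,\delta)$-LRCs with $k\equiv1\pmod r$}

We start with explicit codes. The condition on $\delta$ is the one in \cite{GHM,LEL}.

\begin{prop}\label{explicit}
Let $q=q_0^2$, $N\leq q_0$ and $\delta\geq s(r-1)$. Let $e\geq1$ satisfy $r=se$ or $r\geq(s+1)e$. For all $s\leq g\leq q^{e/2}$, there is an explicit optimal $(r,\delta)$-LRC with parameters \eqref{family}.
\end{prop}

\begin{proof}
Take $D$ from Proposition \ref{trace}, $\alpha_j\in\F_{q_0}$ and $\theta\in\F_q\setminus\F_{q_0}$. Define
\[
E_x(c_1,\dots,c_r)=c_1+\theta\left(c_2Y+\dots+c_rY^{r-1}\right).
\]
On an $s$-set $T$, the word spanning $D_T$ has all its values in $1+\theta\F_{q_0}$, which does not contain $0$. So $E$ is adapted and Proposition \ref{easy} applies.
\end{proof}

Table \ref{table} lists some of these codes. For the same $q$, $r$, $\delta$ and $d$, the codes in \cite[Proposition 3.3]{GHM} have $g\leq q$.

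\begin{table}[ht]
\centering
\begin{tabular}{ccccccc}
\hline
$q$ & $s$ & $r$ & $\delta$ & $N$ & $d$ & $g$\\
\hline
$2^{12}$ & 3 & 15 & 42 & 56 & 168 & $2^{30}$\\
$2^{16}$ & 3 & 63 & 186 & 248 & 744 & $2^{168}$\\
$2^{16}$ & 5 & 40 & 195 & 234 & 1170 & $2^{64}$\\
$2^{16}$ & 7 & 28 & 189 & 216 & 1512 & $2^{32}$\\
\hline
\end{tabular}
\medskip
\caption{Explicit optimal $[gN,(g-s)r+1,d]_q$ $(r,\delta)$-LRCs}\label{table}
\end{table}

The first main result needs no relation between $r$ and $\delta$.

\begin{thm}\label{thmfixed}
Let $r>s\geq2$ and $\delta\geq2$. Let $q=q_0^m$, where $m\geq2$ and $q_0\geq\max\{N,5\}$ is a prime power, and put
\[
\beta=\min\left\{\frac1m\left\lfloor\frac r{s+1}\right\rfloor,\ \left(1-\frac1m\right)\frac\delta s\right\}.
\]
For all $s\leq g\leq\frac12(9s)^{-N}q^{\beta}$, there is an optimal $(r,\delta)$-LRC with parameters
\[
[\,gN,\ (g-s)r+1,\ sN\,]_q .
\]
\end{thm}

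\begin{proof}
Take $D$ from Proposition \ref{trace} with $e=\lfloor r/(s+1)\rfloor$, so that $\#X=q^{e/m}\geq2g$. Choose $\alpha_j\in\F_{q_0}$ and an $\F_{q_0}$-subspace $H$ with $\F_q=\F_{q_0}\oplus H$. Let $b=1$ and $\Lambda_x(c_1,\dots,c_r)=c_1$.

For any $A_x\in\cA(H,1)$ and any $s$-set $T$, the word spanning $D_T$ has its values on $T$ in $1+H$, which does not contain $0$. So $(\Lambda_x+A_x)$ is adapted. With $\eta=q^{1-1/m}$ we have $2g(9s)^N\leq\eta^{\delta/s}$. This implies \eqref{cond}, because $sN\geq N+1$ and $\delta/s\leq\delta-1$. Now apply Proposition \ref{random}.
\end{proof}

\begin{col}\label{exponent}
Fix $r>s\geq2$ and $\delta\geq2$.
\begin{enumerate}
\item As $q\to\infty$ through the squares,
\[
\frac{\min\{r,\delta\}}{4s+2}-o(1)\leq\log_qn_q(r,\delta,sN)\leq\min\{r,2\delta\}+o(1).
\]
\item If $\delta>s$ and $r\geq(s+1)(s+3)$, then $n_q(r,\delta,sN)=\Omega\big(q^{1+1/(s^2+2s)}\big)$ as $q\to\infty$ through the $(s+2)$-th powers.
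\end{enumerate}
\end{col}

\begin{proof}
For (1), take $m=2$, note that $\lfloor r/(s+1)\rfloor\geq r/(2s+1)$, and use Proposition \ref{upper}(1). For (2), take $m=s+2$. Then $\beta\geq\min\{(s+3)/(s+2),\,(s+1)^2/(s^2+2s)\}$.
\end{proof}

When $N=q$, the points $\alpha_j$ no longer fit in a subfield. We use instead a subfield-subcode of the inner Reed--Solomon code.

\begin{thm}\label{thmexp}
Fix $s\geq2$ and $0<\rho<1$. There is $\lambda>0$ such that the following holds for every sufficiently large square $q$, with $r=\lfloor\rho q\rfloor$ and $\delta=q+1-r$. For all $s\leq g\leq q^{\lambda q}$, there is an optimal $(r,\delta)$-LRC with parameters $[gq,(g-s)r+1,sq]_q$. Consequently,
\[
n_q(r,\delta,sq)=q^{\Theta(q)}.
\]
\end{thm}

\begin{proof}
Write $q=q_0^2$ and let the $\alpha_j$ be all the elements of $\F_q$. Put
\[
b=\left\lfloor\frac{\min\{\rho,1-\rho\}}{2s+2}\,q\right\rfloor,\qquad w=\left\lfloor\frac b{q_0+1}\right\rfloor,\qquad e=\left\lfloor\frac{w^2}s\right\rfloor .
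\]
For large $q$ we have $w<q_0$, $se\leq w^2\leq b$, $(s+1)b\leq\min\{r,\delta/2\}$ and $e=\Omega(q)$. Take $D$ from Proposition \ref{trace}, and choose $\lambda$ so that $2q^{\lambda q}\leq q_0^e$ for large $q$.

Consider the polynomials
\[
Y^{i+iq_0}\quad(0\leq i<w),\qquad \gamma Y^{i+jq_0}+\gamma^{q_0}Y^{j+iq_0}\quad(0\leq i<j<w,\ \gamma\in\F_q).
\]
They lie in $\cP_b$, they map $\F_q$ into $\F_{q_0}$, and their $\F_q$-span has dimension $w^2$. Choose linearly independent ones $p_1=1,p_2,\dots,p_{se}$, and choose $\theta\in\F_q\setminus\F_{q_0}$. Set $\Lambda_x(\eps_1)=1$ and $\Lambda_x(\eps_i)=\theta p_i$ for $2\leq i\leq se$. Extend $\Lambda_x$ so that it maps $\eps_1,\dots,\eps_b$ to a basis of $\cP_b$.

Take $H=\F_q$. For an $s$-set $T$, every map in $\cA(H,b)$ kills the blocks of the word spanning $D_T$. The values of this word on $T$ therefore lie in $1+\theta\F_{q_0}$, and $(\Lambda_x+A_x)$ is always adapted. Finally, $(2g)^s\leq q^{b/2}\leq q^{\delta/4}$, and $(9s)^{q+1}\leq q^{\delta/4}$ for large $q$, while both right-hand sides in \eqref{cond} are at least $q^{\delta/2}$. Proposition \ref{random} gives the codes. Proposition \ref{upper}(1) gives the upper bound on $n_q$.
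\end{proof}

The same criterion allows $s$ to be proportional to $g$. Here no subfield is needed.

\begin{thm}\label{thmgood}
Fix $0<\rho<1$. Let $q$ be any sufficiently large prime power, $r=\lfloor\rho q\rfloor$ and $\delta=q+1-r$. For all $2\leq s\leq g\leq q^{1-\rho}/18$, there is an optimal $(r,\delta)$-LRC with parameters $[gq,(g-s)r+1,sq]_q$.

In particular, for each $0<\tau<1$ there are optimal LRCs of length $\Omega(q^{2-\rho})$ whose rate tends to $\rho(1-\tau)$ and whose relative distance tends to $\tau$.
\end{thm}

\begin{proof}
Apply Lemma \ref{outer} with $X=\F_q$ and $M_x(c)=v(x)c$, where $c\in\F_q^r$ is a row vector. Let $Z$ be spanned by the $s\times r$ matrix whose only nonzero entry is a $1$ in place $(s,1)$. On an $s$-set $T$, the preimage of this matrix has blocks $c_x=\eps_1/\prod_{y\in T\setminus\{x\}}(x-y)$.

Take $b=1$, $H=\F_q$ and $\Lambda_x(c_1,\dots,c_r)=c_1$. The blocks above are always encoded as nonzero constants, so $(\Lambda_x+A_x)$ is adapted. Since $9s\leq q^{1-\rho}/2$ and $\delta-1\geq(1-\rho)q$, we have
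\[
(9s)^{q+1}\leq2^{-q}q^\delta\qquad\text{and}\qquad(9s)^q\leq2^{-q}q^{\delta-1}.
\]
Moreover $(2g)^s\leq q^{q^{1-\rho}}\leq2^q$ for large $q$. So \eqref{cond} holds and Proposition \ref{random} applies. For the last assertion, take the largest allowed $g$ and $s=\lfloor\tau g\rfloor$.
\end{proof}

\begin{remark}
If the rate and the relative distance are both bounded away from zero, the codes \eqref{family} of \cite{GHM,LEL,MQW} have length $O(q)$. Indeed, $N/r$ is then bounded. The condition $\delta\geq s(r-1)$ in \cite{GHM,LEL} bounds $s$, and hence $g$. The codes of \cite{MQW} have length at most $(q-1)N/(r-1)$.
\end{remark}

\subsection{Optimal $(r,\delta)$-LRCs with $k\equiv a\pmod r$}

For $a\geq2$, the words supported on an $s$-set must give an $[sN,a]_q$ MDS code. We shall make this code a perturbation of a Reed--Solomon code. Since $\#X>q$, its evaluation points have to depend on the whole $s$-set. The next lemma provides such points, and the proposition after it makes them available inside each block.

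We identify $K=\F_{q_0^e}$ with $\F_{q_0}^e$. A \emph{polynomial on $K^s$} is a polynomial over $\F_{q_0}$ in the $se$ coordinates. If $G$ is symmetric in its last $s-1$ vector arguments and $x$ belongs to an $s$-set $T\subseteq K$, we write $G(x;T)$ for its value at any ordering of $T$ that starts with $x$.

\begin{lemma}\label{hash}
There is an integer $t$, depending only on $s$, with the following property. Let $q_0\equiv1\pmod{s!}$ and let $e>s$ be prime. Then there is a polynomial map $h\colon K^s\to\F_{q_0}^t$ of degree at most $e(s-1)!$, symmetric in its last $s-1$ arguments, such that for every $s$-set $T$ the vectors $h(x;T)$, $x\in T$, are distinct.
\end{lemma}

\begin{proof}
Consider the pairs $(\iota,\omega)$, where $\iota=(i_0,\dots,i_{\ell-1})$ is a sequence of distinct elements of $\{1,\dots,s\}$ of prime length $\ell$, and $\omega\in\F_{q_0}$ is a primitive $\ell$-th root of unity. Their number depends only on $s$. For $\mathbf x\in K^s$ put
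\[
\Phi_{\iota,\omega}(\mathbf x)=\Nm_{K/\F_{q_0}}\Big(\sum_{j=0}^{\ell-1}\omega^jx_{i_j}\Big),
\]
a polynomial of degree $e$, and let $\Phi(\mathbf x)$ be the vector of all these values. For a permutation $\sigma$, write $\mathbf x^\sigma=(x_{\sigma(1)},\dots,x_{\sigma(s)})$. Then $\Phi_{\iota,\omega}(\mathbf x^\sigma)=\Phi_{\sigma\iota,\omega}(\mathbf x)$, so the permutations with $\Phi(\mathbf x^\sigma)=\Phi(\mathbf x)$ form a group.

We claim that this group is trivial when $\mathbf x$ has distinct entries. Otherwise it contains some $\sigma$ of prime order $\ell$. Let $\iota$ be an $\ell$-cycle of $\sigma$. For each primitive $\ell$-th root of unity $\omega$,
\[
\Phi_{\iota,\omega}(\mathbf x)=\Phi_{\sigma\iota,\omega}(\mathbf x)=\omega^{-e}\,\Phi_{\iota,\omega}(\mathbf x).
\]
As $\ell\nmid e$, this norm vanishes. So $\sum_jx_{i_j}Y^j$ vanishes at every such $\omega$, and it is a scalar multiple of $1+Y+\dots+Y^{\ell-1}$. This contradicts $x_{i_0}\neq x_{i_1}$.

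Hence the $s!$ orderings of an $s$-set have distinct vectors $\Phi$. Let $h(\mathbf x)$ be the list of coefficients of
\[
\prod_{\sigma(1)=1}\Big(Y_0-\sum_{\iota,\omega}\Phi_{\iota,\omega}(\mathbf x^\sigma)\,Y_{\iota,\omega}\Big),
\]
a form of degree $(s-1)!$ in new indeterminates. Different first entries $x\in T$ give disjoint sets of linear factors, and therefore different products.
\end{proof}

\begin{prop}\label{compute}
Given $s$, $a$, $e$ and $\Delta$, there is $r_0$ such that the following holds for $r\geq r_0$ and every field $\F_{q_0}$ of characteristic greater than $s$. There is an outer code $D$ of type $(r,s,a)$ over $\F_{q_0}$, with $X=K$, and there are bases $c^0(T),\dots,c^{a-1}(T)$ of the spaces $D_T$, $\#T=s$, with the following property.

Let $G_0,\dots,G_{a-1}$ be polynomials on $K^s$ of degree at most $\Delta$, symmetric in the last $s-1$ arguments, and let $x\in K$. Then there is a linear functional $\psi$ on $\F_{q_0}^r$ such that $\psi(c^i(T)_x)=G_i(x;T)$ for all $i$ and all $s$-sets $T\ni x$.
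\end{prop}

\begin{proof}
Let $W$ be the set of sequences $w=(\mu_1,\dots,\mu_j)$, $0\leq j\leq\Delta$, of monomials of degree at most $\Delta$ in the $e$ coordinates of $K$. Put
\[
p_w(T)=\prod_{l=1}^j\ \sum_{y\in T}\mu_l(y).
\]
A block will consist of row vectors $c^{(i,w)}\in K^s$, for $0\leq i<a$ and $w\in W$. The map $M_x$ has one component in $\Mat_s(K)$ for each pair $(i,w)$:
\[
M_x(c)^{(i,\emptyset)}=v(x)\,c^{(i,\emptyset)},\qquad
M_x(c)^{(i,w\mu)}=v(x)\,c^{(i,w\mu)}-\mu(x)\big(c^{(i,w)}v(x)\big)I .
\]
Here $w\mu$ is $w$ followed by $\mu$. Let $Z$ consist of the elements with $z_iI$ in component $(i,\emptyset)$, where $z\in\F_{q_0}^a$, and zero in all other components.

Order the components by the length of $w$. The sum map over an $s$-set $T$ is then block triangular with invertible diagonal blocks, so it is bijective. By \eqref{key} and induction on the length of $w$, the preimage of $z$ satisfies
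\begin{equation}\label{power}
c_x^{(i,w)}\,v(x)=z_i\,p_w(T)\qquad\text{for all } x\in T .
\end{equation}
Taking $w=\emptyset$ shows that its support is $T$ when $z\neq0$. Lemma \ref{outer} gives $D$ for $r\geq r_0:=(as\#W+1)e$. Let $c^0(T),\dots,c^{a-1}(T)$ be the preimages of the standard basis vectors $z$.

Since $(s-1)!$ is invertible, $G_i$ is a linear combination of sums of a monomial over all permutations of the last $s-1$ arguments. By inclusion--exclusion on coinciding indices, each such sum is a linear combination of products of at most $\Delta$ power sums
\[
\sum_{y\in T\setminus\{x\}}\mu(y)=p_{(\mu)}(T)-\mu(x),\qquad\deg\mu\leq\Delta,
\]
with coefficients depending only on $x$. Thus $G_i(x;T)=\sum_{w\in W}G_{i,w}(x)\,p_w(T)$ for some $G_{i,w}(x)\in\F_{q_0}$. With $\pi$ as in the proof of Proposition \ref{trace}, \eqref{power} shows that
\[
\psi(c)=\sum_{i,w}G_{i,w}(x)\,\pi\big(c^{(i,w)}v(x)\big)
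\]
has the required property.
\end{proof}

\begin{thm}\label{thmres}
Let $s\geq2$, $a\geq1$ and $B\geq1$ be integers. There are $m=m(s,a)$ and $r_1=r_1(s,a,B)$ such that the following holds for all $r,\delta\geq r_1$. For every sufficiently large prime power $q_0\equiv1\pmod{s!}$, with $q=q_0^m$, and for all $s\leq g\leq q^B$, there is an optimal $(r,\delta)$-LRC with parameters
\[
[\,gN,\ (g-s)r+a,\ sN-a+1\,]_q .
\]
\end{thm}

\begin{proof}
Let $t$ be as in Lemma \ref{hash}. Put $m=(t+1)(a+1)$ and $q_1=q_0^{t+1}$, and write $\F_q=\F_{q_1}(\theta)$, with $\theta$ of degree $a+1$ over $\F_{q_1}$. Choose a prime $e>\max\{s,Bm\}$. Take $r_0$ and $D$ from Proposition \ref{compute} with $\Delta=ae(s-1)!$, and put $r_1=\max\{r_0,se+1\}$.

Choose $\alpha_j\in\F_{q_0}$, and identify $\F_{q_0}^t$ with a complement of $\F_{q_0}$ in $\F_{q_1}$. By Lemma \ref{hash}, for each $s$-set $T$ the $sN$ elements $\alpha_j+h(x;T)\in\F_{q_1}$, $x\in T$, are distinct.

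Apply Proposition \ref{compute} to each $\F_{q_0}$-coordinate of each coefficient of the polynomials $(Y+h)^i$, $0\leq i<a$. We obtain $\F_{q_0}$-linear maps $\Lambda_x$, from $\F_{q_0}^r$ to the polynomials over $\F_{q_1}$ of degree less than $a$, such that
\[
\Lambda_x\big(c^i(T)_x\big)=\big(Y+h(x;T)\big)^i\qquad(0\leq i<a,\ x\in T).
\]
The image of $\Lambda_x$ contains $1$. After a change of basis over $\F_{q_0}$ in each block, we may assume $\Lambda_x(\eps_1)=1$. Extend scalars to $\F_q$, and take $b=1$ and $H=\theta\F_{q_0}$.

For any $A_x\in\cA(H,1)$, the value of $c^i(T)$ at $(x,j)$, $x\in T$, lies in
\[
\big(\alpha_j+h(x;T)\big)^i+\theta\F_{q_0}.
\]
Each $a\times a$ minor of this $sN\times a$ matrix of values is a polynomial in $\theta$ over $\F_{q_1}$ of degree at most $a$. Its constant term is a nonzero Vandermonde determinant, so the minor is nonzero. Hence no nonzero word of $D_T$ has $a$ zero values on $T$, and $(\Lambda_x+A_x)$ is adapted.

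Finally, $2g\leq q_0^e=\#X$, $\eta=q_0$ and $\delta\geq se+1$. So \eqref{cond} holds once $q_0\geq(9s)^{N+a}$, and Proposition \ref{random} applies.
\end{proof}

\begin{remark}\label{limits}
The exponent in Corollary \ref{exponent}(1) is determined only up to a factor $O(s)$. Our constructions with more than $q$ recovery sets need a proper subfield of $\F_q$, so they say nothing about prime fields. For fixed locality, they give super-linear length only when $\delta>s$. In particular, the case $\delta=2$ remains open.

Linear growth of the exponent in $\min\{r,\delta\}$ cannot hold for all dimensions. By Proposition \ref{upper}(2), in characteristic two the exponent is at most $\log_2r$ when $a=r$.
\end{remark}

\end{document}
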